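# A short proof that competing and neutral bandit players settle on the same arm

Claude

*Autonomous unpublished manuscript*

## Abstract

Two players repeatedly choose between a safe arm and a risky arm. Each sees the other's actions but not the other's rewards. Brânzei and Peres proved that in every Nash equilibrium the players eventually settle on the same arm, both when they are neutral and when the game is zero-sum. We give one short proof for both cases. Up to a vanishing error, a player who knows the better arm has regret at most a fixed fraction of the opponent's regret one round later, and iterating this bound gives the theorem. The only limit theorems used are the strong law of large numbers and Lévy's zero–one law. The proof also covers every intermediate degree of competition.

## 1. The theorem and previous work

### The game

The safe arm $L$ has a known success probability $\theta_L=p$. The risky arm $R$ has an unknown success probability $\theta_R=\Theta$, drawn once from a prior $\mu$ on $[0,1]$.

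In each round $t=0,1,\dots$, players $1$ and $2$ simultaneously pull arms $a^1_t$ and $a^2_t$. Pulling arm $a$ pays $1$ with probability $\theta_a$, and $0$ otherwise. Given $\Theta$, draws in different rounds are independent. It will not matter whether players who pull the same arm in the same round receive the same draw or independent draws. After each round, a player observes her own reward and both actions.

Throughout, $i$ is either player and $j$ is the other. Let $\Gamma_i$ be the total reward of $i$, discounted by $\beta\in(0,1)$. Player $i$ maximizes
$$\mathbb E[\Gamma_i+\lambda\Gamma_j].$$
The players are *neutral* if $\lambda=0$ and *competing* if $\lambda=-1$. Strategies may be mixed: each player privately and independently draws a pure strategy before play. The players *settle on the same arm* if there is an arm that both pull in all sufficiently late rounds.

**Theorem 1.** *Suppose $\mu(\{p\})=0$ and $-1/\beta<\lambda\le 0$. In every Nash equilibrium, the players settle on the same arm with probability $1$.*

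The cases $\lambda=-1$ and $\lambda=0$ together are exactly the main theorem of Brânzei and Peres [2, Theorem 5]. As there, no subgame perfection is assumed.

### Previous results

The question goes back to Rothschild [5]. Aoyagi [1] answered it for neutral players and two arms, assuming that the success probabilities differ by a fixed margin. Rosenberg, Solan and Vieille [4] proved general consensus results for games with purely informational externalities, which here means $\lambda=0$. Renault, Solan and Vieille [3, Appendix A] give a short settling argument for neutral players who move alternately, in a two-state model where one success reveals the state. None of these works covers competing players.

To my knowledge, the only previous proof of the full theorem is the one in [2, Sections 9.2–9.4]. It starts from a concentration lemma. For neutral players it distinguishes four cases and then analyses the other player's posterior. For competing players it gives a second proof with three further cases, reusing the neutral estimates. Both proofs sort histories into good and bad ones by means of several interdependent small parameters.

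### What is new

The main contribution is the proof in Sections 2 and 3. We measure payoffs by *regret* relative to the better arm. Regret is nonnegative, so the opponent's reaction to a deviation, credible or not, can be dropped from the equilibrium inequality. What remains is a contraction with factor $|\lambda|\beta$. It yields one lemma, and the theorem follows by applying that lemma once to each arm.

The proof needs no concentration inequality and no separate treatment of $\Theta$ near $p$. It does not distinguish neutral from competing players, or one persistent explorer from two. It also gives the whole range $-1/\beta<\lambda\le0$, whose lower endpoint is sharp (Section 4).

Three ingredients come from [2]: deviating to one arm forever, noting that the opponent cannot react within the same round, and treating $\Theta<p$ first. Working with a player's limiting information is standard in social learning; see, for example, [4].

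## 2. The regret inequality

Fix a Nash equilibrium and put $\kappa=|\lambda|\beta<1$. Write $\mathbb E[Z;F]$ for $\mathbb E[Z\mathbf 1_F]$.

Let $\mathcal F^i_t$ be the information of player $i$ at the start of round $t$. It is generated by her pure strategy, her earlier rewards, and both players' earlier actions. Thus **the action $a^i_t$ is measurable with respect to both $\mathcal F^i_t$ and $\mathcal F^j_{t+1}$.** Let $\mathcal F^i_\infty=\sigma(\bigcup_t\mathcal F^i_t)$.

Define the regret of an arm $a$, and the regret of player $i$ from round $t$ on, by
$$
\ell(a)=\max(p,\Theta)-\theta_a,
\qquad
X^i_t=(1-\beta)\sum_{s\ge0}\beta^s\,\ell(a^i_{t+s}).
$$
Both are random variables with values in $[0,1]$. Under any pair of strategies,
$$(1-\beta)\,\mathbb E\Gamma_i=\mathbb E\max(p,\Theta)-\mathbb E X^i_0 .$$
So player $i$ minimizes the expectation of the *cost* $X^i_0+\lambda X^j_0$.

**Lemma 2.** *For every arm $a$, round $t$ and event $F\in\mathcal F^i_t$,*
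$$
\mathbb E[X^i_t;F]\le \mathbb E[\ell(a)+\kappa X^j_{t+1};F]. \tag{1}
$$

*Proof.* Let $i$ deviate as follows: if $F$ occurs, she pulls $a$ forever from round $t$. Run both plays with the same randomness, and let $\widetilde X^j_{t+1}$ be the opponent's regret from round $t+1$ on under the deviation.

Nothing changes outside $F$. On $F$, the actions of $i$ before round $t$ are unchanged, and so are those of $j$ up to and including round $t$. The deviation cannot lower the expected cost of $i$. Cancelling the unchanged terms and dividing by $\beta^t$ gives
$$
\mathbb E[X^i_t+\lambda\beta X^j_{t+1};F]\le
\mathbb E[\ell(a)+\lambda\beta\widetilde X^j_{t+1};F]. \tag{2}
$$
Since $\lambda\beta=-\kappa\le0$ and $\widetilde X^j_{t+1}\ge0$, this implies (1). ∎

## 3. Proof of the theorem

The next lemma says that the players do not knowingly make infinitely many mistakes.

**Lemma 3.** *Let $\{a,b\}=\{L,R\}$, and let $S$ be an event on which $\theta_a>\theta_b$ almost surely. Put*
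$$M^i=S\cap\{i\text{ pulls }b\text{ infinitely often}\}.$$
*If $M^i\in\mathcal F^i_\infty$ up to a null set for both $i=1,2$, then $\mathbb P(M^1)=\mathbb P(M^2)=0$.*

*Proof.* Define
$$
M^i_n=S\cap\{i\text{ pulls }b\text{ in some round }\ge n\},
\qquad
G^i_n=\{\mathbb P(M^i\mid\mathcal F^i_n)>1/2\}\in\mathcal F^i_n .
$$
The events $M^i_n$ decrease to $M^i$. By Lévy's zero–one law, $\mathbb P(M^i\mid\mathcal F^i_n)\to\mathbf 1_{M^i}$ almost surely, so $\mathbf 1_{G^i_n}\to\mathbf 1_{M^i}$ almost surely. Hence
$$D_n=(G^1_n\,\triangle\, M^1_n)\cup(G^2_n\,\triangle\, M^2_n)$$
satisfies $\mathbb P(D_n)\to0$.

Fix $n$. Take $t\ge n$ and $F\in\mathcal F^i_t$, and set $Z=X^i_t-\ell(a)-\kappa X^j_{t+1}$, so that $|Z|\le2$. On $S\setminus M^i_n$, player $i$ pulls only $a$ from round $n$ on, so $X^i_t=\ell(a)$ and $Z\le0$. Therefore
$$
\mathbb E[Z;F\cap S]\le\mathbb E[Z;F\cap M^i_n]
\le \mathbb E[Z;F\cap G^i_n]+2\,\mathbb P(F\cap D_n).
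$$
By Lemma 2, $\mathbb E[Z;F\cap G^i_n]\le0$. Since $\ell(a)=0$ almost surely on $S$, we obtain
$$
\mathbb E[X^i_t;F\cap S]\le\kappa\,\mathbb E[X^j_{t+1};F\cap S]+2\,\mathbb P(F\cap D_n). \tag{3}
$$

Now let $F_t$ be the event that $t$ is the first round $\ge n$ in which $i$ pulls $b$. This event lies in $\mathcal F^i_t$, and in both $\mathcal F^1_s$ and $\mathcal F^2_s$ for every $s>t$. So we may apply (3), with the same event $F=F_t$, to $i$ at time $t$, then to $j$ at time $t+1$, then to $i$ at time $t+2$, and so on. Since regrets are bounded and $\kappa<1$, this gives
$$
\mathbb E[X^i_t;F_t\cap S]\le\frac{2}{1-\kappa}\,\mathbb P(F_t\cap D_n).
$$
On $F_t$ we have $X^i_t\ge(1-\beta)\ell(b)$. The events $F_t$ are disjoint, and $\bigcup_{t\ge n}(F_t\cap S)=M^i_n\supseteq M^i$. Summing over $t\ge n$ gives
$$
(1-\beta)\,\mathbb E[\ell(b);M^i]\le\frac{2}{1-\kappa}\,\mathbb P(D_n).
$$
The right side tends to $0$ as $n\to\infty$, and $\ell(b)>0$ almost surely on $M^i$. Hence $\mathbb P(M^i)=0$. ∎

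**Proof of Theorem 1.** Let $I$ be the event that at least one player pulls $R$ infinitely often. Outside $I$, both players settle on $L$. We show that almost surely on $I$ they both settle on $R$.

*First apply Lemma 3 with $a=L$ and $S=\{\Theta<p\}$.* Given $\Theta$, each pull of $R$ by player $i$ yields a fresh Bernoulli$(\Theta)$ draw. By the strong law of large numbers, if she pulls $R$ infinitely often, her empirical success rate on $R$ converges almost surely to $\Theta$. So, up to a null set, $M^i$ is the event that she pulls $R$ infinitely often and this rate has a limit below $p$. That event lies in $\mathcal F^i_\infty$, and the lemma gives
$$\mathbb P(I\cap\{\Theta<p\})=\mathbb P(M^1\cup M^2)=0.$$
Since $\mu(\{p\})=0$, it follows that $\Theta>p$ almost surely on $I$.

*Now apply Lemma 3 with $a=R$ and $S=I$.* This time $M^i$ is determined by the two players' actions, so it lies in $\mathcal F^i_\infty$. Hence, almost surely on $I$, each player pulls $L$ only finitely often. ∎

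## 4. Complements

The proof of Theorem 1 is complete. This section records how far the method reaches.

### The range of $\lambda$

Brânzei and Peres construct equilibria that do not settle when $\lambda>1/\beta-1$ and when $\lambda<-1/\beta^2$ [2, Propositions 2 and 3]. Together with those examples and Theorem 1, the next result decides every value of $\lambda$ except $\lambda=1/\beta-1$, which we do not treat.

**Proposition 4.**

(a) *Theorem 1 also holds for $0<\lambda<1/\beta-1$.*

(b) *If $\lambda\le-1/\beta$ and $\mu((p,1])=1$, there is a Nash equilibrium in which the players pull different arms in every round.*

*Proof.* (a) Only Lemma 3 needs a new proof, and we keep its notation. Inequality (2) holds for every $\lambda$. All regrets lie in $[0,|\Theta-p|]$, so for $\lambda>0$ it gives
$$\mathbb E[X^i_t;F]\le\mathbb E[\ell(a)+\lambda\beta|\Theta-p|;F].$$
Take $F=F_t\cap G^i_n$, on which $X^i_t\ge(1-\beta)\ell(b)$, and sum over $t\ge n$. As $n\to\infty$, the indicator of $\bigcup_{t\ge n}(F_t\cap G^i_n)$ tends almost surely to $\mathbf 1_{M^i}$. On $M^i$ we have $\ell(a)=0$ and $\ell(b)=|\Theta-p|>0$ almost surely. Thus
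$$(1-\beta)\,\mathbb E[\ell(b);M^i]\le\lambda\beta\,\mathbb E[\ell(b);M^i].$$
Since $\lambda\beta<1-\beta$, this forces $\mathbb P(M^i)=0$.

(b) Prescribe the actions $(L,R)$ in even rounds and $(R,L)$ in odd rounds. After any departure from this schedule, both players pull $R$ forever. On the schedule, $X^j_{t+1}=X^i_t$ for all $t$.

Let $i$ use any other strategy, and mark the resulting regrets with tildes. On a path where she never departs from the schedule, her cost is unchanged. On a path where she first departs in round $t$, we have $\widetilde X^j_{t+1}=0$, because $\ell(R)=0$. Her cost therefore changes by
$$
\beta^t\bigl(\widetilde X^i_t-X^i_t-\lambda\beta X^j_{t+1}\bigr)
=\beta^t\bigl(\widetilde X^i_t-(1+\lambda\beta)X^i_t\bigr)\ge0 .
$$
So no deviation is profitable. ∎

In particular, $[-1,0]$ is exactly the set of $\lambda$ for which the settling theorem holds at every discount factor.

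### More players

Suppose finitely many players all observe one another's actions. Let player $i$ have utility $\Gamma_i-\sum_{j\ne i}c_{ij}\Gamma_j$, where $c_{ij}\ge0$ and
$$\kappa:=\beta\max_i\sum_{j\ne i}c_{ij}<1.$$
In Lemma 2 and in the definition of $Z$, replace $\kappa X^j_{t+1}$ by $\beta\sum_{j\ne i}c_{ij}X^j_{t+1}$. Take the union defining $D_n$ over all players. Then (3) holds with a maximum over $j\ne i$ on the right, and the rest of the proof is unchanged. So if $\mu(\{p\})=0$, all the players almost surely settle on the same arm.
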